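\documentclass{amsart}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title[Interval translation words and critical bases]{Interval translation words and critical bases for arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The generalised golden ratio of a finite set of real digits is the base above which non-trivial unique expansions exist.
For three digits, Komornik, Lai and Pedicini (2011) expressed it in terms of mechanical words.
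We determine it for any number of digits, as the lower envelope of explicit algebraic functions indexed by the periodic orbits of interval translation maps.
Every such orbit is needed for some alphabet, and a single function gives the value locally outside a closed set of codimension at least one.
Two features of ternary alphabets are lost in general: the generalised golden ratio can be transcendental over the field generated by the digits, and the bases with uncountably many unique expansions need not form an interval.
\end{abstract}
\maketitle

\section{Introduction and main results}
Let $A = \{a_0, a_1, \ldots, a_d\}$ be a set of real digits, with $d \ge 1$ and $a_0 < a_1 < \cdots < a_d$.
We record a sequence of digits by its word of indices $\bu = u_1 u_2 \cdots \in \{0,\ldots,d\}^\infty$, whose value in base $\beta > 1$ is
\[
\pi_\beta(\bu) = \sum_{k=1}^\infty \frac{a_{u_k}}{\beta^k}.
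\]
The set $U_\beta(A)$ of \emph{unique expansions} consists of the words that share their value with no other word.
Writing $\ov{w} = ww\cdots$, we always have $\ov{0}, \ov{d} \in U_\beta(A)$, and the \emph{generalised golden ratio} of~$A$ is
\[
\G(A) = \inf\{\beta > 1:\, U_\beta(A) \ne \{\ov{0}, \ov{d}\}\}.
\]

The name comes from $\G(\{0,1\}) = \frac{1+\sqrt5}{2}$; see \cite{DK93}.
Komornik, Lai and Pedicini \cite{KLP11} calculated $\G(A)$ for $d = 2$.
Their answer is piecewise algebraic, with a pair of formulas for each periodic mechanical word.
The remaining alphabets correspond to Sturmian words and form a set of Hausdorff dimension zero \cite{BS17,Kwo19}.
Baker \cite{Bak14} found $\G(\{0,1,\ldots,d\})$.
For general alphabets, Baker and Steiner \cite{BS17} proved that $\G$ is continuous and described its calculation as wide open.
The substitution method for ternary alphabets was extended to a variant of the Komornik--Loreti constant by Steiner \cite{Ste20}, and to expansions in two bases by Komornik, Steiner and Zou \cite{KSZ22}.
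In all these calculations, the critical words contain at most two different letters.
We treat all~$d$ in Theorem~\ref{t:main} below.

Affine changes of the digits do not affect unique expansions, so we assume that $a_0 = 0$ and $a_d = 1$.
The alphabets with $d+1$ digits then form the open simplex~$\Delta_d$, of dimension $d-1$, with coordinates $\delta_i = a_i - a_{i-1}$, $1 \le i \le d$.
Let $\delta_{\min}$ and $\delta_{\max}$ be the smallest and the largest of these gaps, and set
\[
q(A) = 1 + \frac{1}{\delta_{\max}}, \qquad \bar\pi_\beta(\bu) = \sum_{k=1}^\infty \frac{a_d - a_{u_k}}{\beta^k}.
\]
Call $\bu$ \emph{proper} if it ends neither with $\ov{0}$ nor with~$\ov{d}$.
For proper~$\bu$, let $f_\bu(A)$ (if $u_1 < d$) and $g_\bu(A)$ (if $u_1 > 0$) be the solutions $\beta > 1$ of
\[
\pi_\beta(u_2 u_3 \cdots) = \delta_{u_1+1} \quad \mbox{and} \quad \bar\pi_\beta(u_2 u_3 \cdots) = \delta_{u_1}
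\]
respectively.
Both left-hand sides decrease from $\infty$ to $0$ with negative derivative, so $f_\bu$ and $g_\bu$ are well defined and analytic on~$\Delta_d$.
The \emph{threshold} $\theta_\bu(A)$ is the supremum of the numbers $f_\bv(A)$, $g_\bv(A)$ over all suffixes $\bv$ of~$\bu$.
For periodic~$\bu$, it is the largest of finitely many roots of polynomials whose coefficients are linear in the digits.

We call $\bu$ a \emph{translation word} if there are real numbers $t_0, \ldots, t_d$ such that the partial sums $x_k = t_{u_1} + \cdots + t_{u_{k-1}}$ satisfy
\[
u_k < u_l \ \Longrightarrow\ x_k < x_l \qquad (k, l \ge 1).
\]
Thus $\bu$ codes an orbit of a map that translates the $i$-th of $d+1$ consecutive intervals by~$t_i$.
The images of the intervals may overlap; such maps are the \emph{interval translation maps} of Boshernitzan and Kornfeld \cite{BK95}.
Let $\mathcal{C}_d$ be the set of proper periodic translation words, which we call \emph{translation cycles}, and let $\T_d$ be the closure of $\mathcal{C}_d \cup \{\ov{0}, \ov{d}\}$.
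The translation cycles on two letters are the periodic mechanical words.
On more letters, they include the periodic codings of interval exchanges, for which we refer to \cite{FZ13}, but there are others.
For example, $\ov{0021}$ codes the orbit $0,2,4,3$ with $(t_0,t_1,t_2) = (2,-3,-1)$, where the image of $[0,2]$ contains the image of~$4$.

\begin{theorem} \label{t:main}
For every $d \ge 1$ and every $A \in \Delta_d$, we have
\[
\G(A) = \min\Big\{q(A),\ \inf_{\bc \in \mathcal{C}_d} \theta_\bc(A)\Big\}.
\]
For fixed $d$, the number of translation cycles of period at most $2(d+1)N$ is polynomially bounded in~$N$, and using only these cycles increases the right-hand side by at most
\[
\frac{\G(A)^{1-N}}{(\G(A)-1)\, \delta_{\min}}.
\]
If $\G(A) < q(A)$, then there are uniformly recurrent proper words with threshold $\G(A)$, and all of them lie in~$\T_d$.
\end{theorem}

For almost all alphabets, one term of this formula gives the value on a whole neighbourhood.
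For $d = 2$, the next statement is the result on dimension zero quoted above.

\begin{theorem} \label{t:cells}
Let $d \ge 2$.
There is a closed subset $\mathcal{E}_d$ of~$\Delta_d$, of Hausdorff dimension at most $d-2$, such that $\G$ coincides on each connected component of $\Delta_d \setminus \mathcal{E}_d$ with one of the algebraic functions
\[
1 + 1/\delta_i \quad (1 \le i \le d), \qquad f_\bc, \quad g_\bc \quad (\bc \in \mathcal{C}_d).
\]
\end{theorem}

The class of words in Theorem~\ref{t:main} cannot be reduced, and the exceptional set cannot be covered by algebraic formulas.
In the following theorem, letters are renamed in an order-preserving way.
The \emph{coding shift} of an interval translation map is the closure of the set of its itineraries.

\begin{theorem} \label{t:universal}
Let $n \ge 1$.
\begin{enumerate}
\item[(i)]
For every periodic translation word~$\bc$ with $n$ different letters, there is a non-empty open subset of $\Delta_{12n}$ on which $\G = \theta_\bc$ and on which the formula of Theorem~\ref{t:main} becomes false when the orbit of $\bc$ is omitted.
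\item[(ii)]
For every interval translation map of $[0,1)$ with $n$ intervals and no periodic point, there is $A \in \Delta_{12n}$ such that the proper words with threshold $\G(A)$ are exactly the words of its coding shift.
\item[(iii)]
There is an alphabet $A$ with $37$ digits for which $\G(A)$ is transcendental over the field $\mathbb{Q}(A)$.
\end{enumerate}
\end{theorem}

Part~(ii) applies in particular to all minimal interval exchanges.
Part~(iii) has no analogue for three digits, where $\G(\{0,1,m\}) = 1+\sqrt{m}$ at the Sturmian parameters $m \in (1,2]$.

The second classical critical base separates countable from uncountable sets $U_\beta(A)$.
For $A = \{0,1\}$ it is the Komornik--Loreti constant \cite{GS01}, and for three digits it is studied in \cite{KP17,Ste20}.
Its existence is asserted for all alphabets in \cite[Section~1]{KP17}, but the monotonicity used there is only available for $\beta \le q(A)$.
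This suffices for three digits, but not for four.

\begin{theorem} \label{t:KL}
Let $A_t = \{0,1,t,t+1\}$, let $2.84 \le \beta \le 2.87$, and let $j \ge 1$ be an integer.
Then $U_\beta(A_t)$ is uncountable if $t = \beta^j$ and countable if $t = 2\beta^j$.
Hence, as $\beta$ increases, $U_\beta(A_t)$ changes between countable and uncountable a number of times that tends to infinity with~$t$.
\end{theorem}

\section{Proof of the main theorem}
Let $S$ be the shift, and order words lexicographically.
A \emph{subshift} is a non-empty closed set $Y$ of infinite words with $SY \subseteq Y$.
We write $M = \frac{1}{\beta-1}$, so that $\pi_\beta + \bar\pi_\beta = M$, and $\beta < q(A)$ means that $M > \delta_{\max}$.
The two \emph{margins} of a word at $(A,\beta)$ are
\[
\rho(\bu) = \delta_{u_1+1} - \pi_\beta(S\bu), \qquad \lambda(\bu) = \delta_{u_1} - \bar\pi_\beta(S\bu),
\]
with $\rho(\bu) = \infty$ if $u_1 = d$ and $\lambda(\bu) = \infty$ if $u_1 = 0$.
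They depend continuously on $(\bu, A, \beta)$.
We use two known facts.
By Pedicini \cite{Ped05}, see also \cite[Theorem~P]{BS17}, we have
\begin{equation} \label{e:Ped}
\bu \in U_\beta(A) \ \Longleftrightarrow\ \rho(S^k\bu) > 0 \ \mbox{and}\ \lambda(S^k\bu) > 0 \ \mbox{for all}\ k \ge 0
\end{equation}
whenever $\beta \le q(A)$, and $\G(A) \le q(A)$ by \cite[Lemma~2.2]{BS17}.

For $\eps \ge 0$, let $V_\beta^\eps(A)$ be the subshift of words all of whose suffixes have both margins at least~$-\eps$, and put $V_\beta(A) = V_\beta^0(A)$.
A proper word $\bu$ lies in $V_\beta(A)$ if and only if $\theta_\bu(A) \le \beta$.
The two facts give
\begin{equation} \label{e:upper}
\G(A) \le \theta_\bu(A) \quad \mbox{for all proper}\ \bu.
\end{equation}

\begin{lemma} \label{l:basic}
Let $A \in \Delta_d$, $\beta > 1$, $\eps \ge 0$.
\begin{enumerate}
\item[(i)] If $\bu \in V_\beta^\eps(A)$ is proper, then $\theta_\bu(A) \le \beta\, (1 + \eps/\delta_{\min})$.
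\item[(ii)] If $2\eps < M - \delta_{\max}$, then $\pi_\beta$ is strictly increasing on $V_\beta^\eps(A)$.
\item[(iii)] If $\beta^{-1} + \cdots + \beta^{-K} > \delta_{\max}$, then every word of $V_\beta(A) \setminus \{\ov{0}, \ov{d}\}$ has a suffix that contains neither $0^K$ nor~$d^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta' \ge \beta$, we have $\pi_{\beta'} \le \frac{\beta}{\beta'} \pi_\beta$ and $\bar\pi_{\beta'} \le \frac{\beta}{\beta'} \bar\pi_\beta$, which gives~(i).
For~(ii), it suffices to compare $\bu, \bv \in V_\beta^\eps(A)$ with $u_1 < v_1$.
Then
\begin{equation} \label{e:order}
\beta\, \pi_\beta(\bu) \le a_{u_1+1} + \eps \le a_{v_1} + \eps,
\end{equation}
while $\beta\, \pi_\beta(\bv) \ge a_{v_1} + M - \delta_{v_1} - \eps$.
Under the hypothesis of~(iii), $0^K$ can only be preceded by~$0$, and $d^K$ only by~$d$.
Thus these factors can only occur in the initial run of the word.
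\end{proof}

Let $Y$ be a subshift.
For each letter $i$ occurring in~$Y$, let $i\bl_i$ and $i\br_i$ be the smallest and the largest word of $Y$ starting with~$i$.
For $N \ge 1$, let $H_N(Y)$ be the set of words $\bu$ over the letters of~$Y$ such that, for all $k \ge 1$, the word $u_{k+1} \cdots u_{k+N}$ lies weakly between the prefixes of length~$N$ of $\bl_{u_k}$ and~$\br_{u_k}$.
The \emph{hull} of~$Y$ is $H(Y) = \bigcap_{N} H_N(Y)$.
These sets are subshifts containing~$Y$, and each of them contains the hull of any of its subshifts.

\begin{lemma} \label{l:hull}
If $Y \subseteq V_\beta(A)$, then $H_N(Y) \subseteq V_\beta^{M\beta^{-N}}(A)$ for all $N \ge 1$.
In particular, $H(Y) \subseteq V_\beta(A)$.
\end{lemma}

\begin{proof}
Let $\eps \ge 0$ be minimal with $H_N(Y) \subseteq V_\beta^\eps(A)$.
If $\bu \in H_N(Y)$ and $\bu < \bv$, then \eqref{e:order}, applied at the first position where the words differ, shows that $\pi_\beta(\bu) \le \pi_\beta(\bv) + \eps/\beta$.
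Now let $i\bu \in H_N(Y)$.
Either $\bu < \br_i$, or $\bu$ and $\br_i$ have the same first $N$ letters.
Since $\rho(i\br_i) \ge 0$, we obtain that $\rho(i\bu) \ge -\max(\eps/\beta, M\beta^{-N})$.
The same bound holds for $\lambda(i\bu)$ by symmetry.
Hence $\eps \le \max(\eps/\beta, M\beta^{-N})$, that is, $\eps \le M\beta^{-N}$.
\end{proof}

The next lemma explains why translations appear: a periodic orbit forces no other periodic orbit precisely when it is a translation word.
Its proof uses the Markov graph of an orbit, familiar from Sharkovsky's theorem \cite{BGMY80}.
The choice of lengths is a variant, for slope one, of Parry's constant slope model \cite{Par66}.

\begin{lemma} \label{l:forcing}
Let $\bc$ be a periodic word with least period~$n$, and let $Y$ be its orbit.
If $\bc$ is a translation word, then $S^n H(Y) = Y$; in particular, $H(Y)$ is finite.
Otherwise, $H(Y)$ contains a periodic word of period less than~$n$.
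\end{lemma}

\begin{proof}
The case $n = 1$ is trivial, so let $n \ge 2$.
Write $Y = \{\by_1 < \cdots < \by_n\}$ and $S\by_j = \by_{\tau(j)}$.
Call $j \in \{1,\ldots,n-1\}$ \emph{inner} if $\by_j$ and $\by_{j+1}$ have the same first letter; then $\tau(j) < \tau(j+1)$.
Draw an arrow $j \to j'$ if $j$ is inner and $\tau(j) \le j' < \tau(j+1)$.

Suppose that this graph has a cycle $j_0 \to j_1 \to \cdots \to j_p = j_0$.
We can assume that $p < n$.
Let $v_k$ be the first letter of~$\by_{j_k}$.
Prefixing $v_k$ maps the interval $[\by_{j_{k+1}}, \by_{j_{k+1}+1}]$ into $[\by_{j_k}, \by_{j_k+1}]$.
Therefore, the $k$-th shift of $\ov{v_0 \cdots v_{p-1}}$ lies in $[\by_{j_k}, \by_{j_k+1}]$ for $0 \le k < p$, and this periodic word belongs to~$H(Y)$.

Suppose now that there is no cycle.
A word of $H(Y) \setminus Y$ lies in $(\by_j, \by_{j+1})$ for some inner~$j$, and its shift lies in $Y$ or in $(\by_{j'}, \by_{j'+1})$ with $j \to j'$.
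Hence $S^n H(Y) = Y$.

It remains to show that there is no cycle if and only if $\bc$ is a translation word.
If there is no cycle, then we can define positive integers $\ell_j$ recursively by $\ell_j = 1$ if $j$ is not inner, and $\ell_j = \sum_{j \to j'} \ell_{j'}$ if $j$ is inner.
Put $\xi_j = \ell_1 + \cdots + \ell_{j-1}$.
Then
\begin{equation} \label{e:isometry}
\xi_1 < \cdots < \xi_n, \qquad \xi_{\tau(j+1)} - \xi_{\tau(j)} = \xi_{j+1} - \xi_j \quad \mbox{for all inner}\ j.
\end{equation}
Thus $\xi_{\tau(j)} - \xi_j$ depends only on the first letter $i$ of~$\by_j$.
Calling this number~$t_i$, we see that $\bc$ is a translation word.

Conversely, let $\bc$ be a translation word, with partial sums~$x_k$.
As two different letters recur in~$\bc$, the $x_k$ cannot tend to $\pm\infty$, so they have period~$n$.
Put $\xi_j = x_k$ if $\by_j = S^{k-1}\bc$.
Comparing two words of $Y$ at their first difference shows that the $\xi_j$ increase, and \eqref{e:isometry} holds.
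Along an arrow $j \to j'$, we have $\xi_{j'+1} - \xi_{j'} \le \xi_{j+1} - \xi_j$, with equality only if $\tau(j) = j'$ and $\tau(j+1) = j'+1$.
For a vertex $j$ on a cycle, the words $S^k\by_j$ and $S^k\by_{j+1}$ would thus have the same first letter for all $k \ge 0$, which is impossible.
\end{proof}

Short periodic words are found with a finite automaton, which is a form of Hofbauer's Markov diagram \cite{Hof79}.

\begin{lemma} \label{l:short}
For every subshift $Y$ and every $N \ge 1$, the set $H_N(Y)$ contains a periodic translation word of period at most $2(d+1)N$.
\end{lemma}

\begin{proof}
Let $P$ be the set of non-empty prefixes of length at most~$N$ of the words $i\bl_i$ and~$i\br_i$, so that $|P| \le 2(d+1)N$.
Take $\bu \in Y$, and let $p_k$ be the longest suffix of $u_1 \cdots u_k$ that belongs to~$P$.
The inequalities defining $H_N(Y)$ that are still undecided after reading $u_1 \cdots u_k$ correspond to suffixes of~$p_k$.
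Hence, $p_k$ determines which letters can come next without violating one of them, and $p_k$ together with the next letter determines~$p_{k+1}$.
Choose $k < l \le k + |P|$ with $p_k = p_l$.
Then $\ov{u_{k+1} \cdots u_l} \in H_N(Y)$.
A periodic word of $H_N(Y)$ with the smallest possible period is a translation word by Lemma~\ref{l:forcing}.
\end{proof}

\begin{lemma} \label{l:count}
For fixed~$d$, the words of $\T_d$ have $O(n^{(d+1)(2d+1)})$ different prefixes of length~$n$.
\end{lemma}

\begin{proof}
For a prefix $u_1 \cdots u_n$ of a translation word, there are real numbers $c_1 \le \cdots \le c_d$ such that $u_k$ is the number of indices $j$ with $c_j \le x_k$.
The prefix is thus determined by the signs of the linear forms $n_0 t_0 + \cdots + n_d t_d - c_j$ with integers $0 \le n_i < n$.
These are $d\,n^{d+1}$ forms in $2d+1$ variables, and $m$ such forms have $O(m^{2d+1})$ sign patterns.
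\end{proof}

If $\beta = \G(A) < q(A)$, then we call a minimal subshift of $V_\beta(A)$ \emph{critical} unless it is $\{\ov{0}\}$ or $\{\ov{d}\}$.
By~\eqref{e:upper}, the words of critical subshifts are exactly the uniformly recurrent proper words with threshold~$\G(A)$.

\begin{proposition} \label{p:critical}
Let $\beta = \G(A) < q(A)$.
Then there is a critical subshift.
Every critical subshift is contained in~$\T_d$, and every finite one is the orbit of a translation cycle.
\end{proposition}

\begin{proof}
Choose $K$ as in Lemma~\ref{l:basic}(iii); the same $K$ works for all bases close to~$\beta$.
By~\eqref{e:Ped}, there are bases $\beta_n \to \beta$ such that $V_{\beta_n}(A)$ contains a word without $0^K$ and~$d^K$.
A limit of such words lies in $V_\beta(A)$, and its orbit closure contains a critical subshift.

Let $Y$ be critical.
We claim that $Y$ is the only minimal subshift of $H(Y)$.
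As the runs of $0$ and $d$ in $Y$ are bounded, $H(Y)$ contains neither $\ov{0}$ nor~$\ov{d}$.
Any minimal $Y' \subseteq H(Y)$ is therefore critical, by Lemma~\ref{l:hull}.
If both margins were positive on~$Y'$, then compactness would give $Y' \subseteq V_{\beta'}(A)$ for some $\beta' < \beta$, contradicting~\eqref{e:upper}.
By symmetry, assume that $\rho(i\bu) = 0$ with $i\bu \in Y'$.
We have $\bu \le \br_i$ and $\rho(i\br_i) \ge 0$, so $\bu = \br_i$ by Lemma~\ref{l:basic}(ii).
Thus $Y'$ meets~$Y$, and the claim follows.

By Lemma~\ref{l:short} and compactness, $H(Y) \cap \T_d$ is a subshift.
It contains a minimal subshift, hence it contains~$Y$.
If $Y$ is finite, then the claim and Lemma~\ref{l:forcing} show that its words are translation cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The right-hand side of the formula is at least $\G(A)$ by~\eqref{e:upper} and $\G(A) \le q(A)$.
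The number of cycles is bounded by Lemma~\ref{l:count}, and the last assertion is contained in Proposition~\ref{p:critical}.
It remains to prove the error estimate, which gives the formula as $N \to \infty$.

We can assume that $\beta = \G(A) < q(A)$.
Let $Y$ be critical, and let $\bc \in H_N(Y)$ be given by Lemma~\ref{l:short}.
If $\bc$ is proper, then Lemmas~\ref{l:basic}(i) and~\ref{l:hull} give $\theta_\bc(A) - \beta \le M\beta^{1-N}/\delta_{\min}$, as required.
If $\bc = \ov{0}$, then $Y$ contains a factor $i\,0^N$ with $i > 0$.
This implies $\delta_{\max} \ge M(1-\beta^{-N})$, hence
\[
q(A) - \beta = \frac{M - \delta_{\max}}{M \delta_{\max}} \le \frac{\beta^{-N}}{\delta_{\max}} \le \frac{M \beta^{1-N}}{\delta_{\min}}.
\]
The case $\bc = \ov{d}$ is symmetric.
\end{proof}

\section{The exceptional set}
In this section, $d \ge 2$.
We first show that an infinite critical subshift imposes two different equations on the pair $(A,\beta)$.

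\begin{lemma} \label{l:two}
Let $\beta = \G(A) < q(A)$, and let $Y$ be an infinite critical subshift.
Then there are $\bu, \bv \in Y$ such that $f_\bu(A) = g_\bv(A) = \beta$, and $f_\bu$, $g_\bv$ are different functions on~$\Delta_d$.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ does not vanish on~$Y$, so that it has a positive lower bound there.
Let $Y_N$ be the set of words all of whose factors of length $N+1$ occur in~$Y$.
For each factor of length~$N$, take the smallest word of $Y_N$ starting with it.
The finite set of these words is mapped into itself by~$S$, hence it contains a periodic word~$\bc$, which is proper for large~$N$.
Each shift $\bx$ of $\bc$ shares its first $N+1$ letters with some $\by \in Y$, and $\bx < \by$ because $\by$ is not periodic.
For large~$N$, we have thus $\lambda(\bx) > 0$, and Lemma~\ref{l:basic}(ii) applies to~$Y_N$, giving $\rho(\bx) > \rho(\by) \ge 0$.
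Then $\theta_\bc(A) < \beta$, contradicting~\eqref{e:upper}.
Hence $\lambda(\bv) = 0$ for some $\bv \in Y$ and, symmetrically, $\rho(\bu) = 0$ for some $\bu \in Y$.

Suppose that $f_\bu = g_\bv$ on~$\Delta_d$.
Put $i = u_1+1$, $j = v_1$, and let now $\beta$ be a variable.
The two margins are linear forms in the gaps,
\[
\rho(\bu) = \delta_i - \sum_{k=1}^d p_k \delta_k, \qquad \lambda(\bv) = \delta_j - \sum_{k=1}^d \bar{p}_k \delta_k,
\]
where $p_k$ is the sum of $\beta^{-m}$ over $m \ge 1$ with $u_{m+1} \ge k$, and $\bar{p}_k$ is the sum over $m \ge 1$ with $v_{m+1} < k$.
Note that $Y$ has at least two letters, and that each of them occurs infinitely often in $\bu$ and in~$\bv$.

If $f_\bu$ is constant, then both forms are zero for some~$\beta$.
The first one forces the letters of $Y$ to be $0$ and~$1$.
Then all $\bar{p}_k$ are positive, and the second form is not zero because $d \ge 2$.
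Therefore, $f_\bu(\Delta_d)$ is an interval of positive length.
For $\beta$ in this interval, the kernel of the first form is spanned by positive vectors, on which the second form vanishes.
The $2 \times 2$ minors of the two forms are thus zero on an interval, hence for all $\beta > 1$.

Letting $\beta \to \infty$, we get $i = j$.
So $i-1$ and $i$ both occur in~$Y$, and one of these letters, say~$k$, satisfies $0 < k < d$.
As $\beta \to 1$, the numbers $p_i$, $\bar{p}_i$, $p_k - p_{k+1}$ and $\bar{p}_{k+1} - \bar{p}_k$ tend to infinity.
For $\beta$ close to~$1$, the coefficients $c, c'$ of $\delta_k, \delta_{k+1}$ in $-\rho(\bu)$ satisfy $c > c' \ge 0$, and the corresponding coefficients in $-\lambda(\bv)$ satisfy $\bar{c}' > \bar{c} \ge 0$.
Then $c\bar{c}' - c'\bar{c} > 0$, a contradiction.
\end{proof}

Let $\mathcal{B} \subset \Delta_d$ be the union of the zero sets of the following functions:
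\begin{enumerate}
\item[(a)] $h - h'$, where $h$ and $h'$ are different functions among the $f_\bu$ and $g_\bu$ with proper $\bu \in \T_d$;
\item[(b)] $\delta_j - \pi_{1+1/\delta_i}(\bu)$ and $\delta_j - \bar\pi_{1+1/\delta_i}(\bu)$, where $i \ne j$ and $\bu \in \T_d$.
\end{enumerate}

\begin{lemma} \label{l:dim}
The Hausdorff dimension of $\mathcal{B}$ is at most $d-2$.
\end{lemma}

\begin{proof}
We have finitely many families of analytic functions $F_\omega$ on~$\Delta_d$, where the index $\omega$ is a word or a pair of words from~$\T_d$.
None of these functions is identically zero; in~(b), this holds because the subtracted term is at most~$\delta_i$.
Changing a word after position~$n$ changes $\pi_\beta$, $\bar\pi_\beta$ and each of their derivatives with respect to $(A,\beta)$ by an exponentially small amount, locally uniformly in $\beta > 1$.
By implicit differentiation, the same holds for each derivative of~$F_\omega$, locally uniformly in $(\omega, A)$.

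Use $\delta_1, \ldots, \delta_{d-1}$ as coordinates.
If $F_\omega(A) = 0$, then there are a partial derivative $G_\omega$ of~$F_\omega$, possibly of order zero, and an index $j$ with $G_\omega(A) = 0 \ne \partial_j G_\omega(A)$.
Choose a neighbourhood $\Omega$ of~$\omega$ and a small box $Q$ around~$A$ such that, on $\Omega \times Q$, the gradient of $G$ is bounded, $\partial_j G$ is bounded away from zero, and $|G_{\omega'} - G_{\omega''}| \le C\kappa^n$ whenever $\omega'$ and $\omega''$ agree up to position~$n$, with some $\kappa < 1$.

The zeros in $Q$ of all $G_{\omega''}$ with given prefixes of length~$n$ lie in a single set $\{|G_{\omega'}| \le C\kappa^n\}$.
This set is covered by $O(\kappa^{-n(d-2)})$ cubes of side~$\kappa^n$.
By Lemma~\ref{l:count}, there are polynomially many choices of prefixes, so the zeros in $Q$ of all $G_{\omega'}$, $\omega' \in \Omega$, form a set of box dimension at most $d-2$.
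There are countably many choices of the derivative and of~$j$, and for each of them countably many sets $\Omega \times Q$ suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cells}]
Let $\mathcal{E}_d$ be the set of alphabets having no neighbourhood on which $\G$ equals one of the listed functions.
This set is closed.
Since the functions are analytic on~$\Delta_d$, a single one is valid on each component of the complement.
By Lemma~\ref{l:dim}, it suffices to show that $\mathcal{E}_d \subseteq \mathcal{B}$.
Let $A \notin \mathcal{B}$ and $\beta = \G(A)$.

Assume first that $\beta < q(A)$.
Choose $K$ as in Lemma~\ref{l:basic}(iii), and let $Z$ be the subshift of words in $V_\beta(A) \cap \T_d$ that contain neither $0^K$ nor~$d^K$.
If $\be \in Z$ has a vanishing margin, then the corresponding function $f_\be$ or $g_\be$ takes the value $\beta$ at~$A$.
By~(a), all functions arising in this way are one and the same function~$h$.
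By Proposition~\ref{p:critical} and Lemma~\ref{l:two}, $Z$ contains a critical subshift, which is the orbit of a translation cycle~$\bc$.
Now $\theta_\bc$ is the maximum of finitely many continuous functions, and those taking the value $\beta$ at~$A$ are equal to~$h$.
Thus $h$ is one of the listed functions, and $\G \le \theta_\bc = h$ near~$A$.

Suppose that $\G(A_n) < h(A_n)$ for a sequence $A_n \to A$, and put $\beta_n = h(A_n)$.
For large~$n$, we have $\beta_n < q(A_n)$, and Theorem~\ref{t:main} gives a translation cycle $\bc_n$ with $\theta_{\bc_n}(A_n) < \beta_n$.
By~\eqref{e:upper}, some shift $\bx_n$ of $\bc_n$ has a non-positive margin at $(A,\beta)$.
Passing to a subsequence and using symmetry, we can assume that this margin is~$\rho$, and that $\bx_n$ converges to a word~$\be$ with the same first letter.
Then $\be \in Z$ and $\rho(\be) = 0$ at $(A,\beta)$, so $f_\be = h$.
Consequently,
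\[
\rho(\bx_n) > 0 = \rho(\be) \ \mbox{at}\ (A_n, \beta_n), \qquad \rho(\bx_n) \le 0 = \rho(\be) \ \mbox{at}\ (A,\beta).
\]
For every $\eps > 0$ and all large~$n$, both $\bx_n$ and $\be$ lie in $V^\eps_\beta(A) \cap V^\eps_{\beta_n}(A_n)$.
Lemma~\ref{l:basic}(ii) then gives $\bx_n < \be$ from the first relation and $\bx_n \ge \be$ from the second.
This contradiction shows that $\G = h$ near~$A$.

Assume now that $\beta = q(A) = 1 + 1/\delta_i$.
By~(b) with $\bu = \ov{d}$, the gap $\delta_i$ is the only largest one, so $q = 1 + 1/\delta_i$ near~$A$.
Suppose that $\G(A_n) < q(A_n)$ for a sequence $A_n \to A$, and take translation cycles $\bc_n$ with $\theta_{\bc_n}(A_n) < q(A_n)$.
As before, some shift $\bx_n$ of $\bc_n$ has a non-positive margin at $(A,\beta)$.
This margin does not involve~$\delta_i$, because $\pi_\beta$ and $\bar\pi_\beta$ are less than $M = \delta_i$ on proper words.
A limit point of the $\bx_n$ lies in $V_\beta(A) \cap \T_d$ and has a vanishing margin involving some $\delta_j$ with $j \ne i$.
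This contradicts~(b), hence $\G = 1 + 1/\delta_i$ near~$A$.
\end{proof}

\section{Alphabets with prescribed critical words}
It is convenient here not to divide the digits by~$a_d$.
All conditions are homogeneous, and now $M = a_d/(\beta-1)$.
Fix
\[
n \ge 1, \qquad d = 12n, \qquad 4n < \beta < 4n+2, \qquad b_j = 4n + 4j - 2 \quad (1 \le j \le n).
\]
Given $r_j, s_j \in (1,2)$, let $A(r,s)$ be obtained from $\{0,1,\ldots,d\}$ by replacing $b_j - 1$ with $b_j - s_j$ and $b_j + 1$ with $b_j + r_j$, for all~$j$.
We identify words over $\{1,\ldots,n\}$ with words over $B = \{b_1,\ldots,b_n\}$.
On $B^\infty$, the functions $\pi_\beta$ and $\bar\pi_\beta$ do not depend on $(r,s)$.
They take values in $\big[\frac{4n+2}{\beta-1}, \frac{8n-2}{\beta-1}\big] \subset (1,2)$, hence $\pi_\beta$ is strictly increasing on~$B^\infty$.

\begin{lemma} \label{l:emulate}
Let $A = A(r,s)$.
Then $\beta < q(A)$, and $V_\beta(A) \setminus \{\ov{0}, \ov{d}\}$ is the set of words in $B^\infty$ such that $\pi_\beta(\bv) \le r_j$ and $\bar\pi_\beta(\bv) \le s_j$ for each suffix~$b_j\bv$.
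\end{lemma}

\begin{proof}
We have $M > 2 > \delta_{\max}$.
A letter $i$ with $0 < i < d$ can occur in $V_\beta(A)$ only if $\delta_i + \delta_{i+1} \ge M$, and this sum is at most~$2$ for $i \notin B$.
Since $\delta_1 = 1 < b_1/\beta$, the letter $0$ can thus only be followed by~$\ov{0}$.
As $M > \delta_{\max}$, the word $\ov{0}$ can only be preceded by~$0$.
The letter $d$ behaves symmetrically.
Finally, the gaps adjacent to $b_j$ are $s_j$ and~$r_j$.
\end{proof}

For a subshift $Y \subseteq B^\infty$ in which all letters of $B$ occur, the choice $r_j = \pi_\beta(\br_j)$, $s_j = \bar\pi_\beta(\bl_j)$ yields therefore an alphabet $A_Y$ with
\begin{equation} \label{e:AY}
V_\beta(A_Y) = H(Y) \cup \{\ov{0}, \ov{d}\}.
\end{equation}

\begin{lemma} \label{l:ITM}
Let $F: [0,1) \to [0,1)$ be a translation on each of the intervals $I_j = [c_{j-1}, c_j)$, where $0 = c_0 < \cdots < c_n = 1$, and let $Y$ be its coding shift.
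Then $H(Y) = Y$.
If $F$ has no periodic point, then $Y$ contains no periodic word.
\end{lemma}

\begin{proof}
The itinerary of a point is a non-decreasing function of the point.
We show by induction on the length that each factor $jv$ of $H(Y)$ is a prefix of an itinerary.
This is clear if $v$ is a prefix of $\bl_j$ or~$\br_j$.
Otherwise, $v$ lies strictly between their prefixes of the same length.
A point whose itinerary starts with $v$ then lies between two points of the interval $F(I_j)$, hence it has a preimage in~$I_j$.
This proves that $H(Y) = Y$.
If $\ov{v} \in Y$, then all powers of $v$ are prefixes of itineraries, so the translations along $v$ add up to zero.
Every point whose itinerary starts with $v$ is then periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:universal}]
For~(i), let $Y$ be the orbit of~$\bc$ and $A = A_Y$.
By \eqref{e:AY} and Lemma~\ref{l:forcing}, $V_\beta(A)$ is finite and $Y$ is its only proper periodic orbit.
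Choose $N$ such that the words of $V_\beta(A)$ have different prefixes of length~$N$.
For $(A',\beta')$ close to $(A,\beta)$, compactness shows that every word of $V_{\beta'}(A')$ shares its first $N+1$ letters with a word of $V_\beta(A)$.
Applying this to all shifts of a word, we get $V_{\beta'}(A') \subseteq V_\beta(A)$.
Fix $\beta' > \beta$ close to~$\beta$.
For all $A'$ near~$A$, we have $\theta_\bc(A') < \beta' < q(A')$, while the translation cycles outside $Y$ have threshold larger than~$\beta'$.
Now (i) follows from Theorem~\ref{t:main}.

For~(ii), let $Y$ be the coding shift and $A = A_Y$.
By \eqref{e:AY} and Lemma~\ref{l:ITM}, the proper words of $V_\beta(A)$ are those of~$Y$, and none of them is periodic.
We have thus $\G(A) \le \beta$ by~\eqref{e:upper} and $\G(A) \ge \beta$ by Theorem~\ref{t:main}.

For~(iii), take $n = 3$ and a transcendental $\beta \in (12,14)$.
We use the maps of Bruin and Troubetzkoy \cite{BT03} and their renormalisation.
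For $0 < \gamma < \alpha < 1$, let
\[
F_{\alpha,\gamma}(x) = \begin{cases} x + \alpha & \mbox{if}\ x \in [0, 1-\alpha), \\ x + \gamma & \mbox{if}\ x \in [1-\alpha, 1-\gamma), \\ x + \gamma - 1 & \mbox{if}\ x \in [1-\gamma, 1). \end{cases}
\]
Suppose that $0 < \gamma' < \alpha' < 1$, that $m \ge 1$ is an integer, and that
\begin{equation} \label{e:BT}
\alpha = \frac{1}{m+1+\alpha'-\gamma'}, \qquad \gamma = \alpha\alpha'.
\end{equation}
The second interval returns to $[1-\alpha,1)$ in one step.
The third one is mapped onto $[0,\gamma)$, where the points below $1-(m+1)\alpha$ need $m+1$ further steps to return and the other points need~$m$.
The first return map to $[1-\alpha,1)$ is thus $F_{\alpha',\gamma'}$ after rescaling, and its itineraries are turned into those of $F_{\alpha,\gamma}$ by the substitution
\[
\chi_m:\ 1 \mapsto 2, \quad 2 \mapsto 31^{m+1}, \quad 3 \mapsto 31^m,
\]
which is injective on infinite words.

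Let $(m_k)_{k\ge0}$ be any sequence of positive integers.
The maps \eqref{e:BT} preserve the closed triangle $0 \le \gamma \le \alpha \le 1$.
By compactness, there are points $(\alpha_k,\gamma_k)$ in it such that $(\alpha_k,\gamma_k)$ is the image of $(\alpha_{k+1},\gamma_{k+1})$ for $m = m_k$.
Then $0 < \alpha_k \le 1/2$ and $\gamma_k = \alpha_k\alpha_{k+1}$, so all these points are interior.
Every orbit of $F = F_{\alpha_0,\gamma_0}$ meets all intervals $[1-\alpha_0\cdots\alpha_k, 1)$, hence $F$ has no periodic point.

Let $\bx_k$ and $\bz_k$ be the itineraries of $0$ and $1-\alpha_k+\gamma_k$ under $F_{\alpha_k,\gamma_k}$, and let $\by_k$ be the limit of the itineraries of points tending to~$1$.
The points $1-\alpha_k$, $1-\gamma_k$ and the points close to~$1$ give
\[
2\bz_k = \chi_{m_k}(\bx_{k+1}), \qquad 3\bx_k = \chi_{m_k}(2\bz_{k+1}), \qquad \by_k = \chi_{m_k}(\by_{k+1}).
\]
Put $\psi_k = \chi_{m_0} \cdots \chi_{m_{k-1}}$ and $P_k = \psi_k(1)$, and omit the index~$0$ from the three words.
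Using $\psi_k(2) = P_{k+1}$, we obtain that
\[
\bx = 1\, P_0^{m_0} P_2^{m_2} P_4^{m_4} \cdots, \quad \by = 3\, P_0^{m_0} P_1^{m_1} P_2^{m_2} \cdots, \quad \bz = P_1^{m_1} P_3^{m_3} P_5^{m_5} \cdots.
\]
The coding shift $Y$ of $F$ has
\[
(\bl_1, \br_1) = (S\bx, \by), \qquad (\bl_2, \br_2) = (\bz, \by), \qquad (\bl_3, \br_3) = (\bx, S\by).
\]
Let $A = A(r,s)$ with $r_1 = r_2 = \pi_\beta(\by)$, $s_2 = \bar\pi_\beta(\bz)$, $s_3 = \bar\pi_\beta(\bx)$, and with \emph{rational} numbers $r_3 \in (\pi_\beta(S\by), \pi_\beta(\by))$ and $s_1 \in (\bar\pi_\beta(S\bx), \bar\pi_\beta(\bx))$.
By Lemma~\ref{l:emulate}, $V_\beta(A)$ contains~$Y$.
For a proper $\bu \in V_\beta(A)$, all suffixes of $S\bu$ lie between $\bx$ and~$\by$.
This restores the two bounds that we have relaxed, so $S\bu \in H(Y) = Y$.
As in~(ii), we conclude that $\G(A) = \beta$.

The field $\mathbb{Q}(A)$ is generated by $\pi_\beta(\by)$, $M - \pi_\beta(\bx)$ and $M - \pi_\beta(\bz)$.
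It is therefore enough to choose $(m_k)$ such that $\pi_\beta(\bx)$, $\pi_\beta(\by)$, $\pi_\beta(\bz)$ are algebraically independent over $\mathbb{Q}(\beta)$; then $\mathbb{Q}(A,\beta)$ has transcendence degree~$4$ over~$\mathbb{Q}$, while $\mathbb{Q}(A)$ has three generators.
These three numbers depend continuously on $(m_k)$.
By Baire's theorem, it suffices to show that a real polynomial $\Phi$ is zero if $\Phi(\pi_\beta(\bx), \pi_\beta(\by), \pi_\beta(\bz)) = 0$ for all sequences with given $m_0, \ldots, m_{k-1}$.

We can assume that $k$ is even.
Put $X = 1 P_0^{m_0} P_2^{m_2} \cdots P_k^{m_k}$ and $W = P_1^{m_1} P_3^{m_3} \cdots P_{k-1}^{m_{k-1}}$.
The word $P_{k+4}$ starts with $\psi_{k+2}(3) = \psi_{k+1}(31^{m_{k+1}})$.
As $m_{k+1} \to \infty$, the triple $(\bx,\by,\bz)$ thus tends to
\[
\big(X\, \psi_{k+1}(2^{m_{k+2}}\, 3\, \ov{1}),\ \psi_k(3\, 1^{m_k}\, \ov{2}),\ W \psi_k(\ov{2})\big).
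\]
Varying $m_{k+2}$ gives infinitely many values to the first word and does not change the other two.
Varying $m_k$ gives infinitely many values to the second word and does not change the third.
Since $\pi_\beta$ is injective on~$B^\infty$, $\Phi$ vanishes on the plane where the third coordinate is $\pi_\beta(W\psi_k(\ov{2}))$.
Apply this with $k+2$ instead of~$k$, taking $m_k = 1$ and $m_{k+1} = m$.
Then $\Phi$ vanishes on the planes where the third coordinate is $\pi_\beta(W \psi_{k+1}(1^m\, \ov{31^{m+1}}))$, $m \ge 1$.
These planes are all different, hence $\Phi = 0$.
\end{proof}

\section{Countability is not monotone in the base}
\begin{proof}[Proof of Theorem~\ref{t:KL}]
In this proof, we write digits instead of their indices.
The digits of $A_t$ are $e + te'$ with $e, e' \in \{0,1\}$.
If $t = c\beta^j$, then
\begin{equation} \label{e:shear}
\sum_{k=1}^\infty \frac{e_k + te'_k}{\beta^k} = c \sum_{k=1}^j e'_k \beta^{j-k} + \sum_{k=1}^\infty \frac{e_k + c\,e'_{k+j}}{\beta^k}.
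\end{equation}

Let $c = 1$, and take any $(e_k) \in \{0,1\}^\infty$ without three equal consecutive letters.
For $\beta \ge 2.84$, we have $\pi_\beta(\ov{220}) = 2(\beta^2+\beta)/(\beta^3-1) < 1$.
Thus $\pi_\beta$ and $\bar\pi_\beta$, taken over $\{0,1,2\}$, are less than~$1$ on all suffixes of $(2e_k)$, and $(2e_k)$ is a unique expansion over $\{0,1,2\}$ by~\eqref{e:Ped}.
Put $e'_1 = \cdots = e'_j = 0$ and $e'_{k+j} = e_k$.
Then \eqref{e:shear} is less than~$1$, so in any expansion of this number over~$A_t$ the first sum on the right-hand side is zero.
The digits in the second sum must be~$2e_k$, and they determine the expansion.
This gives uncountably many elements of $U_\beta(A_t)$.

Let $c = 2$.
If $(e_k + te'_k)$ is unique over~$A_t$, then \eqref{e:shear} shows that $(e_k + 2e'_{k+j})$ is unique over $\{0,1,2,3\}$.
This correspondence is finite-to-one, so it suffices to see that $U_\beta(\{0,1,2,3\})$ is countable.
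As $\beta < 3$, by~\eqref{e:Ped} the digit $3$ can only be preceded by~$3$, and $0$ only by~$0$.
A unique expansion other than $\ov{0}$ and $\ov{3}$ thus ends in a word over $\{1,2\}$.
For $\beta \le 2.87$, we have $\pi_\beta(22\ov{1}) = \frac{1}{\beta-1} + \frac{1}{\beta} + \frac{1}{\beta^2} > 1$.
This excludes $22$, and symmetrically $11$, after the first letter of that word.
Hence the expansion ends with~$\ov{12}$.

Finally, $(t/2)^{1/j} < t^{1/j} < (t/2)^{1/(j-1)}$ whenever $j \ge 2$ and $t^{1/j} > 2$.
The number of $j$ for which these bases lie in $[2.84, 2.87]$ tends to infinity with~$t$.
\end{proof}

\section{Final remarks and open questions}
As $\mathcal{E}_d$ is closed and has measure zero, the proportion of integer alphabets with $a_0 = 0$, $a_d = H$ for which $\G(A)$ is given by one of the formulas in Theorem~\ref{t:cells} tends to~$1$ as $H \to \infty$.
We have not proved that this holds for every integer alphabet.
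Is the infimum in Theorem~\ref{t:main} attained whenever the digits are algebraic and $\G(A) < q(A)$?
By Lemma~\ref{l:two}, a counterexample would have to satisfy two different equations coming from aperiodic words.

For $d = 2$, the components of $\Delta_2 \setminus \mathcal{E}_2$ can be listed by means of two substitutions; see \cite{Ste20}.
Theorem~\ref{t:cells} gives no such list for larger~$d$.
Which translation cycles occur for a given~$d$, and can the components be generated by a multidimensional continued fraction algorithm?
We made no attempt to optimise the number $37$ in Theorem~\ref{t:universal}.
What is the smallest size of an alphabet for which $\G(A)$ is transcendental over $\mathbb{Q}(A)$?

Theorem~\ref{t:KL} leaves open the structure of the set of bases $\beta > q(A)$ for which $U_\beta(A)$ is uncountable.
Can it have infinitely many connected components for a single alphabet?

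\begin{thebibliography}{BGMY80}

\bibitem[Bak14]{Bak14}
S.~Baker, \emph{Generalized golden ratios over integer alphabets}, Integers \textbf{14} (2014), Paper No. A15.

\bibitem[BGMY80]{BGMY80}
L.~Block, J.~Guckenheimer, M.~Misiurewicz, and L.-S. Young, \emph{Periodic points and topological entropy of one dimensional maps}, Global theory of dynamical systems, Lecture Notes in Math., vol. 819, Springer, 1980, pp.~18--34.

\bibitem[BK95]{BK95}
M.~Boshernitzan and I.~Kornfeld, \emph{Interval translation mappings}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 821--832.

\bibitem[BS17]{BS17}
S.~Baker and W.~Steiner, \emph{On the regularity of the generalised golden ratio function}, Bull. Lond. Math. Soc. \textbf{49} (2017), 58--70.

\bibitem[BT03]{BT03}
H.~Bruin and S.~Troubetzkoy, \emph{The Gauss map on a class of interval translation mappings}, Israel J. Math. \textbf{137} (2003), 125--148.

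\bibitem[DK93]{DK93}
Z.~Dar\'oczy and I.~K\'atai, \emph{Univoque sequences}, Publ. Math. Debrecen \textbf{42} (1993), 397--407.

\bibitem[FZ13]{FZ13}
S.~Ferenczi and L.~Q. Zamboni, \emph{Clustering words and interval exchanges}, J. Integer Seq. \textbf{16} (2013), Article 13.2.1.

\bibitem[GS01]{GS01}
P.~Glendinning and N.~Sidorov, \emph{Unique representations of real numbers in non-integer bases}, Math. Res. Lett. \textbf{8} (2001), 535--543.

\bibitem[Hof79]{Hof79}
F.~Hofbauer, \emph{On intrinsic ergodicity of piecewise monotonic transformations with positive entropy}, Israel J. Math. \textbf{34} (1979), 213--237.

\bibitem[KLP11]{KLP11}
V.~Komornik, A.~C. Lai, and M.~Pedicini, \emph{Generalized golden ratios of ternary alphabets}, J. Eur. Math. Soc. \textbf{13} (2011), 1113--1146.

\bibitem[KP17]{KP17}
V.~Komornik and M.~Pedicini, \emph{Critical bases for ternary alphabets}, Acta Math. Hungar. \textbf{152} (2017), 25--57; arXiv:1605.08990.

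\bibitem[KSZ22]{KSZ22}
V.~Komornik, W.~Steiner, and Y.~Zou, \emph{Unique double base expansions}, arXiv:2209.02373 (2022).

\bibitem[Kwo19]{Kwo19}
D.~Kwon, \emph{Sturmian words and Cantor sets arising from unique expansions over ternary alphabets}, Ergodic Theory Dynam. Systems \textbf{39} (2019).

\bibitem[Par66]{Par66}
W.~Parry, \emph{Symbolic dynamics and transformations of the unit interval}, Trans. Amer. Math. Soc. \textbf{122} (1966), 368--378.

\bibitem[Ped05]{Ped05}
M.~Pedicini, \emph{Greedy expansions and sets with deleted digits}, Theoret. Comput. Sci. \textbf{332} (2005), 313--336.

\bibitem[Ste20]{Ste20}
W.~Steiner, \emph{Thue--Morse--Sturmian words and critical bases for ternary alphabets}, Bull. Soc. Math. France \textbf{148} (2020); arXiv:1902.07078.

\end{thebibliography}
\end{document}
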